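\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\Vol{{\rm Vol}}
\def\Hom{{\rm Hom}}
\def\RHom{{\rm RHom}}
\def\Ext{{\rm Ext}}
\def\HH{{\rm H}}
\def\cH{{\mathcal H}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\CC{{\mathbb C}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[King's problem and chains of flops]{On King's tilting problem
for threefolds with long chains of flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

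\begin{document}

\begin{abstract}
We construct tilting complexes on threefolds that arise from a threefold
with a tilting bundle by arbitrarily many interleaved blowups and Atiyah
flops, provided that at most two of the blowups are centered at flopped
curves. This gives a criterion for smooth projective toric threefolds of
any Picard number. We also show, in all dimensions, that a tilting bundle
exists as soon as the diagonal is resolved by copies of $P^\vee\boxtimes Q$
for two bundles with $\Ext^{>0}(P,Q)=0$.
\end{abstract}

\maketitle

\section{Introduction}
King asked in \cite{King} whether the derived category of a smooth complete
toric variety is generated by a tilting bundle, and conjectured that a sum
of line bundles would do. Borisov and Hua \cite{BH} stated the conjecture for
nef-Fano toric stacks, and proved it for Fano stacks of dimension or Picard
number at most two. Line bundles are now known to be insufficient, both on
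surfaces \cite{HP1} and on Fano varieties \cite{Efimov}. The following
question survives.

\smallskip\noindent
{\bf Question.}
\emph{Does every smooth projective toric variety have a tilting bundle, or
at least a tilting complex?}
\smallskip

The answer is positive for surfaces \cite{HP2}, and for toric Fano
threefolds and fourfolds \cite{Uehara, PN}. Kawamata \cite{Ka} constructed a
full exceptional collection in all cases, but it need not be strong. Tilting
bundles on blowups are studied in \cite{Blowups}. Starting in dimension
three, blowups do not reach all toric varieties, and one also needs small
modifications. A flop does not change the derived category, but it turns a
tilting bundle into a complex. If blowups and flops alternate, this complex
may become longer at every round, until it can no longer be completed to a
tilting object on the next blowup.

Our main result is that the flop functors can be chosen so that this growth
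does not occur, except where a flopped curve is itself blown up. A
\emph{chain} is a sequence of smooth projective threefolds, each obtained
from the previous one by an Atiyah flop or by blowing up a point or a smooth
rational curve. It is \emph{clean} if no center of a blowup is the strict
transform of a curve created by an earlier flop of the chain.

\smallskip\noindent
{\bf Theorem \ref{main}.}
\emph{Let $X$ be obtained from a threefold with a tilting bundle by at most
three successive clean chains. Then $X$ has a tilting complex.}
\smallskip

There is no bound on the length of a clean chain, or on the number of times
it alternates between blowups and flops. A curve may be flopped repeatedly,
and the centers may meet flopped curves or be points on them. For toric
varieties we obtain a condition that can be read off the rays of the fan.

\smallskip\noindent
{\bf Corollary \ref{toric}.}
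\emph{A smooth projective toric threefold has a tilting complex if at most
two of its ray generators can be written as a sum of two ray generators in
two different ways.}
\smallskip

Our second result concerns bundles and holds in any dimension. The method of
Beilinson \cite{Beilinson} and King verifies that a given bundle $T$ is
tilting by resolving the diagonal with $T^\vee\boxtimes T$. We show that the
two factors need not be related, and that neither has to be rigid.

\smallskip\noindent
{\bf Theorem \ref{PQ}.}
\emph{A smooth projective variety has a tilting bundle if and only if there
are vector bundles $P$ and $Q$ with $\Ext^{>0}(P,Q)=0$ such that
$\OO_\Delta$ has a left resolution by summands of sums of copies of
$P^\vee\boxtimes Q$.}
\smallskip

These results fall short of answering the Question, even in dimension three.
Every smooth projective toric threefold is the end of a chain that starts at
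a variety with a tilting bundle, but we cannot show that three clean pieces
always suffice.

The main tool for Theorem \ref{main} is the category of one-dimensional
sheaves without cohomology. It is abelian, and a flop changes it by a tilt.
For a single contraction this goes back to Bridgeland \cite{Bridgeland} and
Van den Bergh \cite{VdB}, see also \cite{Tomonaga}. The difficulty is to
carry a torsion pair on this category through a blowup. Our observation is
that the torsion class lives on flopped curves, and that a flopped curve
which meets a center acquires positive canonical degree. Such a curve can
never be flopped again and may be discarded. What remains of the torsion
class is disjoint from the center and lifts for free.

Section \ref{sec2} fixes the notation and recalls the functors attached to
flops and blowups. In Section \ref{sec3} we construct the torsion pairs and
bound the images of points. Section \ref{sec4} extends a tilting complex
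across one blowup, and Section \ref{sec5} proves Theorem \ref{main}. Toric
threefolds are treated in Section \ref{sec6}. Section \ref{sec7} proves
Theorem \ref{PQ} and is independent of the rest. Section \ref{comments}
explains where the method stops.

\section{An overview of tilting complexes, flops and blowups}\label{sec2}
We work over $\CC$. We write $D(X)$ for the bounded derived category of
coherent sheaves, $\cH^j$ for cohomology sheaves, and
$\Hom^j(A,B)=\Hom(A,B[j])$. Functors are derived unless stated otherwise. An
object $T$ is a \emph{tilting complex} if $\Hom^j(T,T)=0$ for $j\neq 0$ and
$T$ generates $D(X)$ as a thick subcategory. Then $D(X)$ is the homotopy
category of bounded complexes whose terms are summands of sums of copies of
$T$.

\begin{definition}
An object $T$ has \emph{width at most $e$} if $\Hom^j(T,\OO_x)=0$ for all
closed points $x$ and all $j\notin[0,e]$. Equivalently, $T$ is locally a
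complex of free modules placed in degrees $-e,\ldots,0$.
\end{definition}

Let $C$ be a smooth rational curve with normal bundle $\OO(-1)^{\oplus 2}$
in a smooth threefold $X$, and let $X^+\supset C^+$ be its flop. Let
$p\colon W\to X$ and $q\colon W\to X^+$ be the common blowup, with
exceptional divisor $E=C\times C^+$. Put $S=\OO_C(-1)$ and
$S^+=\OO_{C^+}(-1)$. By \cite{BO} the functors
$$
\Phi_+=q_*p^*,\hskip .25in \Phi_-=q_*(p^*(\cdot)\otimes\OO(E))
$$
are equivalences, with inverses $p_*(q^*(\cdot)\otimes \OO(E))$ and $p_*q^*$
respectively. They send $\OO$ to $\OO$ and restrict to the identity away
from the curves.

\begin{lemma}\label{flop}
We have $\Phi_\pm(S)=S^+[\pm1]$. For $y\in C^+$, the nonzero cohomology
sheaves of $\Phi_+^{-1}\OO_y$ are $\cH^0=S$ and $\cH^{-1}=\OO_C(-2)$, and
those of $\Phi_-^{-1}\OO_y$ are $\cH^0=\OO_C$ and $\cH^{-1}=S$.
\end{lemma}

\begin{proof}
We have $\OO_E(E)=\OO(-1,-1)$. By the excess intersection formula, $p^*S$
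has $\cH^0=\OO_E(-1,0)$ and $\cH^{-1}=\OO_E(0,-1)$. Hence $\Phi_+S=S^+[1]$,
and by symmetry $\Phi_-^{-1}S^+=S[1]$. Likewise, $q^*\OO_y$ has the
cohomology sheaves $\OO$ and $\OO(-1)$ on $C\times\{y\}$ in degrees $0$ and
$-1$.
\end{proof}

Now let $\pi\colon\widetilde X\to X$ be the blowup of a point or of a smooth
rational curve $Z$, with exceptional divisor $E$. We set
$$
U=\OO_E\oplus\OO_{2E}\hskip .2in{\rm or}\hskip .2in
U=(\pi\vert_E)^*(\OO_Z(l)\oplus\OO_Z(l+1))
$$
respectively, where $l$ is any integer, and we put $F=\pi_*U$.

\begin{lemma}\label{blowup}
The sheaf $U$ and $\pi^*D(X)$ generate $D(\widetilde X)$. We have
$\RHom(U,\pi^*(\cdot))=0$ and $\Hom^j(U,U)=0$ for $j\neq0$. The object $F$
is a sheaf supported on the center, and the cone of $\pi^*F\to U$ lies in
$D^{\leq-2}$.
\end{lemma}

\begin{proof}
The first two claims are Orlov's blowup formula \cite{Orlov}, and so is the
third when the center is a curve. For a point and $a,b\in\{1,2\}$, the
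complex $\RHom(\OO_{aE},\OO_{bE})$ is the fiber of
${\rm R}\Gamma(\OO_{bE})\to{\rm R}\Gamma(\OO_{bE}(aE))$. The source is
$\OO_X/{\mathfrak m}^b$. The target vanishes unless $(a,b)=(1,2)$, when it
is spanned by the image of $1$. Finally, $F$ equals
$\OO_X/{\mathfrak m}\oplus\OO_X/{\mathfrak m}^2$ or
$\OO_Z(l)\oplus\OO_Z(l+1)$, and in both cases $U=\cH^0(\pi^*F)$.
\end{proof}

\section{Acyclic sheaves along a clean chain}\label{sec3}
Throughout this section $X_0,\ldots,X_m$ is a clean chain. We call an object
\emph{acyclic} if all of its hypercohomology vanishes, including that in
degree zero. If the support of $P$ has dimension at most one, then there are
exact sequences
\begin{equation}\label{hyper}
0\to \HH^1(\cH^{j-1}P)\to \HH^j(P)\to \HH^0(\cH^jP)\to 0.
\end{equation}
Thus such a $P$ is acyclic if and only if its cohomology sheaves are.

\begin{definition}
An irreducible curve in $X_i$ is \emph{marked} if it is the strict transform
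of a curve $C^+$ created by an earlier flop of the chain. It is \emph{dead}
if it is marked and has positive degree against $K_{X_i}$. All other
irreducible curves are \emph{live}.
\end{definition}

A curve $C^+$ has canonical degree zero when it is created. A flop does not
change the canonical degrees of the other curves. A blowup strictly
increases the degree of every curve that meets the center and differs from
it. Since the chain is clean, marked curves have nonnegative degree, dead
curves stay dead, and
\begin{equation}\label{dies}
\hbox{\it a marked curve that meets a center is dead after that blowup.}
\end{equation}

Let $\cC_i$ be the category of acyclic sheaves on $X_i$ supported on finite
unions of live curves. The image of a map between two such sheaves has no
$\HH^0$, being a subsheaf, and no $\HH^1$, being a quotient. So $\cC_i$ is
closed under kernels, cokernels and extensions. Its nonzero objects are pure
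of dimension one, hence it has finite length. Let $\cD_i\subset D(X_i)$
consist of the complexes with cohomology sheaves in $\cC_i$.

\begin{lemma}\label{oncurve}
An acyclic sheaf $M$ whose support is a smooth rational curve $C$ with
normal bundle $\OO(-1)^{\oplus2}$ is a sum of copies of $\OO_C(-1)$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $C$, and let $k$ be maximal with $I^kM\neq0$. The
sheaf $M/IM$ has no $\HH^1$, and $I^kM$ is a quotient of
${\rm Sym}^k(\OO(1)^{\oplus 2})\otimes M/IM$. If $k\geq1$, then $I^kM$ is
globally generated, contrary to $\HH^0(M)=0$. So $M$ is an acyclic sheaf on
$\PP^1$.
\end{proof}

A torsion pair $(\cT,\cF)$ in $\cC_i$ defines the heart of a bounded
t-structure on $\cD_i$. It consists of the $P$ with $\cH^0P\in\cT$,
$\cH^{-1}P\in\cF$ and no other cohomology. Conversely, every heart of a
bounded t-structure on $\cD_i$ that lies in degrees $[-1,0]$ is of this
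form, see \cite{HRS} and \cite[Lemma 1.1.2]{Polishchuk}.

\begin{proposition}\label{hearts}
There exist torsion pairs $(\cT_i,\cF_i)$ in $\cC_i$, with hearts $\cA_i$,
and functors $\rho_i\colon D(X_{i+1})\to D(X_i)$, equal to $\pi_*$ for a
blowup and to $\Phi_+^{-1}$ or $\Phi_-^{-1}$ for a flop, such that:
\begin{enumerate}
\item $\cT_0=0$, and the objects of $\cT_i$ are supported on marked curves;
\item $\rho_i\cA_{i+1}\subseteq\cA_i$, with equality for a flop;
\item for a blowup, if a sheaf $M$ on $X_{i+1}$ is supported on finitely
many points and live curves and satisfies $\HH^0(M)=0$ and
$\Hom(\cT_{i+1},M)=0$, then $\Hom(\cT_i,\cH^0\pi_*M)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $i$.

{\bf Case of a flop.} The sheaf $S$ is simple in $\cC_i$, so it lies in
$\cT_i$ or in $\cF_i$. We take $\Phi=\Phi_+$ in the first case and
$\Phi=\Phi_-$ in the second. The curves $C$ and $C^+$ are live, the dead
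curves on the two sides correspond, and $\Phi\OO=\OO$. Hence
$\Phi\cD_i=\cD_{i+1}$. We put $\cA_{i+1}=\Phi\cA_i$. By Lemma \ref{flop},
this heart contains $S^+[\epsilon]$ for $\epsilon=1$ or $\epsilon=0$
respectively.

Let $P\in\cA_{i+1}$. Its cohomology sheaves outside the degrees $-1$ and $0$
are supported on $C^+$, so they are sums of copies of $S^+$ by Lemma
\ref{oncurve}. If the top one is in degree $k\geq1$, there is a nonzero map
$P\to S^+[-k]$. If the bottom one is in degree $-k\leq-2$, there is a
nonzero map $S^+[k]\to P$. In either case we get a map of negative degree
between the objects $P$ and $S^+[\epsilon]$ of a heart, which is impossible.
So $\cA_{i+1}$ comes from a torsion pair. Away from $C^+$, an object
$N\in\cT_{i+1}$ agrees with $\cH^0(\Phi^{-1}N)\in\cT_i$. This gives (1).

{\bf Case of a blowup.} Let $\cT_{i+1}$ consist of the objects of $\cT_i$
whose support is disjoint from the center, viewed as sheaves on $X_{i+1}$.
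This class is closed under quotients and extensions in the finite length
category $\cC_{i+1}$. It is therefore a torsion class, and (1) holds.

To prove (3), let $N\subseteq\cH^0\pi_*M$ be the image of a map from an
object of $\cT_i$. It has neither $\HH^0$ nor $\HH^1$, so $N\in\cT_i$. Each
component of its support is a marked curve, hence is not the center. The
strict transform of this curve then lies in the support of $M$, so it is
live. By \eqref{dies} the curve misses the center. Thus $N$ belongs to
$\cT_{i+1}$ and is a subsheaf of $M$, which forces $N=0$.

For $M\in\cF_{i+1}$ the complex $\pi_*M$ is acyclic. Its higher cohomology
sheaves are acyclic and have finite support, so they vanish. Its support
contains no dead curve, because the only curve that maps onto a dead curve
is its strict transform. So $\pi_*M\in\cC_i$, and $\pi_*M\in\cF_i$ by (3).
Since also $\pi_*\cT_{i+1}\subseteq\cT_i$, we get (2).
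\end{proof}

Let $\cP_i\subset D(X_i)$ be the set of objects
$\rho_i\cdots\rho_{k-1}\OO_x$, where $i\leq k\leq m$ and $x\in X_k$. In
particular it contains the skyscraper sheaves of $X_i$. The next bound is
the crucial one, since it does not depend on $m$.

\begin{proposition}\label{points}
Every $P\in\cP_i$ has support of dimension at most one and cohomology
sheaves in degrees $[-1,1]$, and $\HH^0(\cH^{-1}P)=0$. For $i=0$ we also
have $\cH^1P=0$.
\end{proposition}

\begin{proof}
For the upper bound we claim that $P$ is an iterated extension of skyscraper
sheaves and of objects of $\cA_i[k]$ with $k\geq-1$. By Proposition
\ref{hearts}(2) it suffices to check this for $\rho_i\OO_y$. This object is
a skyscraper sheaf unless the step is a flop and $y\in C^+$. In that case we
use Lemma \ref{flop} and the triangles
$$
S\to\OO_C\to\OO_x,\hskip .25in \OO_x\to\OO_C(-2)[1]\to S[1].
$$
They show that $\rho_i\OO_y$ is an iterated extension of $\OO_x$, $S$ and
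$S[1]$. Since $S$ lies in $\cA_i$ or $\cA_i[-1]$, the claim follows. Now
$\cA_i[-1]\subset D^{\leq1}$, and $\cA_0[-1]=\cC_0\subset D^{\leq 0}$.

We turn to the lower bound. The support of $P$ consists of finitely many
points and live curves, and ${\rm R}\Gamma(P)=\CC$, because each $\rho_i$
preserves these properties. By \eqref{hyper}, the sheaf $\cH^{-1}P$ has no
sections and $\cH^jP\in\cC_i$ for $j\leq-2$. It follows that the two
conditions

\smallskip
(a) $\Hom^j(\cA_i,P)=0$ for all $j<0$,

(b) $P\in D^{\geq-1}$ and $\Hom(\cT_i,\cH^{-1}P)=0$
\smallskip

\noindent
are equivalent. Indeed, if $M=\cH^{-k}P$ is the bottom cohomology sheaf and
$k\geq2$, then $M[k]$ is an extension of objects of $\cA_i[k]$ and
$\cA_i[k-1]$, and it maps nontrivially to $P$. So (a) implies
$P\in D^{\geq-1}$. For such $P$ and $A\in\cA_i$, the only group of negative
degree that can be nonzero is $\Hom^{-1}(A,P)=\Hom(\cH^0A,\cH^{-1}P)$.

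Skyscraper sheaves satisfy (b). A flop preserves (a) by Proposition
\ref{hearts}(2). A blowup preserves (b) by Proposition \ref{hearts}(3),
since $\cH^{-1}\pi_*P=\cH^0\pi_*(\cH^{-1}P)$ for $P\in D^{\geq-1}$.
\end{proof}

\section{The case of a single blowup}\label{sec4}
The construction below is the gluing of silting objects of \cite{AI, LVY},
which extends the universal extensions of \cite{HP2}. We need to know when
the result is tilting, and how it pairs with the objects of Proposition
\ref{points}.

\begin{proposition}\label{glue}
Let $\pi\colon\widetilde X\to X$ be the blowup of a point or of a smooth
rational curve in a smooth projective threefold. Let $T$ be a tilting
complex on $X$ of width at most $e$, where $e\in\{2,3,4\}$. Then
$\widetilde X$ has a tilting complex $\pi^*T\oplus V$ with the following
property. Suppose that $P\in D(\widetilde X)$ has support of dimension at
most one and cohomology sheaves in degrees $[-1,1]$, and that
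$\Hom^j(T,\pi_*P)=0$ for $j\notin[0,e]$. Then $\Hom^j(V,P)=0$ for
$j\notin[0,e]$.
\end{proposition}

\begin{proof}
Choose $s\in\{0,1\}$ with $2+s\leq e\leq3+s$. We use the notation of Lemma
\ref{blowup}, with $l\gg0$. We claim that
\begin{equation}\label{van}
\Hom^j(T,F)=0~~{\rm for}~j<0,\hskip .25in
\Hom^j(F,T)=0~~{\rm for}~j<-s.
\end{equation}
The first part holds because $T\in D^{\leq0}$. For the second it suffices to
treat $j<3-e$. If the center is a point, this follows from the vanishing of
$\Ext^j(F,\OO)$ for $j<3$. If it is a curve $Z$ with normal bundle $N_Z$,
then
$$
\RHom(\OO_Z(l),T)={\rm R}\Gamma(Z,T\vert_Z\otimes\det N_Z(-l))[-2].
$$
The sheaf $\cH^{-e}(T\vert_Z)$ is locally a subsheaf of a free sheaf, so its
twist has no sections for $l\gg0$. This proves \eqref{van}.

Put $L=U[s-1]$ and $G=\pi_*L=F[s-1]$. Write $G$ as a bounded complex of
summands of sums of copies of $T$, and let $G^{\geq1}\to G\to G^{\leq0}$ be
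its stupid truncations. Define $V$ and $R$ as the cones of the maps
$\pi^*G^{\geq1}\to L$ and $\pi^*G\to L$. We get triangles
\begin{equation}\label{tri}
L\to V\to\pi^*G^{\geq1}[1],\hskip .25in \pi^*G^{\leq0}\to V\to R.
\end{equation}
Here $G^{\geq1}[1]$ is built from summands of the $T[-k]$ with $k\geq 0$,
and $G^{\leq0}$ is built from summands of the $T[k]$ with $k\geq0$. By Lemma
\ref{blowup} we have $\RHom(L,\pi^*T)=0=\RHom(\pi^*T,R)$, and
$\pi^*T\oplus V$ generates $D(\widetilde X)$.

The second triangle gives $\Hom^j(\pi^*T,V)=\Hom^j(T,G^{\leq0})$. This
vanishes for $j>0$. For $j<0$ it equals $\Hom^j(T,G)=\Hom^{j+s-1}(T,F)$,
which vanishes by \eqref{van}.

The first triangle gives $\Hom^j(V,\pi^*T)=\Hom^{j-1}(G^{\geq1},T)$. This
vanishes for $j>0$. For $j<0$ it equals $\Hom^{j-1}(G,T)=\Hom^{j-s}(F,T)$,
which vanishes by \eqref{van}. The last group also equals
$\Hom^j(R,\pi^*T)$.

Next, $\RHom(V,R)=\RHom(L,R)=\RHom(L,L)$ is concentrated in degree zero, and
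$\Hom^j(V,\pi^*G^{\leq0})=0$ for $j>0$. Hence $\Hom^j(V,V)=0$ for $j>0$. Now
let $j<0$. The group $\Hom^j(R,L)$ lies in an exact sequence between
$\Hom^{j-1}(F,F)=0$ and $\Hom^j(U,U)=0$, so it vanishes. We also have
$\Hom^j(R,\pi^*G^{\geq1}[1])=0$ by the previous paragraph. So
$\Hom^j(R,V)=0$. Since $\Hom^j(\pi^*G^{\leq0},V)=0$ as well, we get
$\Hom^j(V,V)=0$. Thus $\pi^*T\oplus V$ is tilting.

Finally, let $P$ be as in the statement. For $j>e$ we have
$\Hom^j(\pi^*G^{\geq1}[1],P)=0$. The sheaf $U$ locally has projective
dimension one, so $\Hom^k(U,P)=0$ for $k>3$. Hence $\Hom^j(L,P)=0$ for
$j>2+s$, and the first triangle in \eqref{tri} gives $\Hom^j(V,P)=0$ for
$j>e$. For $j<0$ we have $\Hom^j(\pi^*G^{\leq0},P)=0$. Also
$\Hom^j(R,P)=0$, because $R\in D^{\leq-1}$ by Lemma \ref{blowup} and
$P\in D^{\geq-1}$. The second triangle gives $\Hom^j(V,P)=0$.
\end{proof}

\section{The case of clean chains}\label{sec5}
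We now show that an entire clean chain costs only one unit of width.

\begin{proposition}\label{chain}
Let $X_0,\ldots,X_m$ be a clean chain and let $e\in\{2,3,4\}$. If $X_0$ has
a tilting complex of width at most $e-1$, then $X_m$ has one of width at
most $e$.
\end{proposition}

\begin{proof}
We construct tilting complexes $T_i$ on $X_i$ such that
\begin{equation}\label{test}
\Hom^j(T_i,P)=0~~{\rm for~all~}P\in\cP_i{\rm~and~all~}j\notin[0,e].
\end{equation}
Since $\cP_i$ contains the skyscraper sheaves, such a $T_i$ has width at
most $e$.

Let $T_0$ be the given complex, twisted by a line bundle so that $\cH^0T_0$
is globally generated. By Proposition \ref{points}, any $P\in\cP_0$ lies in
degrees $[-1,0]$ and has support of dimension at most one. So
$\Hom^j(T_0,P)=0$ for $j>(e-1)+1$ and for $j<-1$. The remaining group
$\Hom^{-1}(T_0,P)=\Hom(\cH^0T_0,\cH^{-1}P)$ vanishes because $\cH^{-1}P$ has
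no sections.

Suppose that $T_i$ has been constructed. For a flop we put
$T_{i+1}=\rho_i^{-1}T_i$. For a blowup we take the complex
$\pi^*T_i\oplus V$ of Proposition \ref{glue}. In both cases \eqref{test}
follows from the inclusion $\rho_i\cP_{i+1}\subseteq\cP_i$. For the summand
$V$ we also use that the objects of $\cP_{i+1}$ satisfy the hypothesis of
Proposition \ref{glue}, by Proposition \ref{points}.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be obtained from a smooth projective threefold with a tilting bundle
by at most three successive clean chains. Then $X$ has a tilting complex of
width at most four. In particular, $D(X)$ is equivalent to the bounded
derived category of a finite-dimensional algebra.
\end{theorem}

\begin{proof}
Apply Proposition \ref{chain} with $e=2,3,4$ in turn.
\end{proof}

\begin{remark}\label{cut}
Suppose that at most two blowups of a chain are centered at strict
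transforms of flopped curves. Cutting the chain just before each of them
gives at most three clean chains, so Theorem \ref{main} applies.
\end{remark}

\section{The case of toric threefolds}\label{sec6}
We first check that every smooth projective toric threefold is the end of a
chain. Statements of this kind go back to Danilov \cite{Danilov}, and the
proof below is a toric form of the induction on depth of Chen and Hacon
\cite{CH}. We include it for completeness.

We use the toric minimal model program \cite{Reid}. For a projective
simplicial toric threefold $Y$, let $\psi_Y$ be the piecewise linear
function that equals $1$ on the ray generators. Let $\Vol(Y)$ be the sum of
the indices of the maximal cones, which is the normalized volume of
$\{\psi_Y\leq1\}$. Let ${\rm dep}(Y)$ be $\Vol(Y)$ minus the number of
maximal cones.

If $Y$ is terminal, then its two-dimensional cones are unimodular. By the
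terminal lemma \cite{MS}, a maximal cone of index $r>1$ contains a lattice
point
$$
w=\tfrac1r(av_1+(r-a)v_2+v_3),\hskip .2in 0<a<r,~~\gcd(a,r)=1,
$$
where $v_1,v_2,v_3$ are its generators in a suitable order. The star
subdivision at $w$ is the \emph{Kawamata blowup}. It is terminal, raises
$\Vol$ by one and lowers ${\rm dep}$ by one. By \cite{Ka96}, it is the only
$K$-negative extremal divisorial contraction from a terminal threefold whose
center contains this singular point. Repeated Kawamata blowups lead to a
smooth projective threefold $\widehat Y$.

\begin{proposition}\label{factor}
Every smooth projective toric threefold $X$ is the end of a chain of toric
flops and toric blowups that starts at $\PP^3$ or at a toric projective
bundle.
\end{proposition}

\begin{proof}
Let $\cS$ be the set of projective simplicial terminal toric threefolds $Y$
such that $\widehat Y$ is joined to $X$ by a chain of toric flops. By
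induction on the Picard number, it suffices to show that some such
$\widehat Y$ is $\PP^3$, a projective bundle, or a blowup of a smooth
projective toric threefold. Assume the contrary.

The set $\cS$ is closed under Kawamata blowups and blowdowns, and $K_Y$ is
never nef. So some $Y\in\cS$ has a $K$-negative extremal contraction
$f\colon Y\to Z$ which is not a Kawamata blowup. Choose one with
${\rm dep}(Y)$ minimal.

{\bf Step 1.} Some invariant curve contracted by $f$ passes through a
singular point. Suppose not. If $f$ is of fiber type, then $Y$ is smooth,
hence is $\PP^3$ or a projective bundle. If $f$ is small, its wall relation
is $u_1+u_2=\alpha v_1+\beta v_2$ with positive integers $\alpha$ and
$\beta$, and this is not $K$-negative. If $f$ is divisorial, its center lies
in the smooth locus of $Z$ by \cite{Ka96}, and smoothness of $Y$ along the
divisor makes $f$ an ordinary blowup. Then $\widehat Y\to\widehat Z$ is a
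blowup too. All of these are excluded.

Note also that a divisorial $f$ has a point as its center. Indeed, a curve
center would lie in the smooth locus, and $f$ would again be an ordinary
blowup, since the two-dimensional cones of $Y$ are unimodular.

{\bf Step 2.} Among the singular points of Step 1 choose one of the largest
index $r$, with cone $\sigma$. Let $Y_1\to Y$ be its Kawamata blowup, with
new ray $w$. We claim that $-K_{Y_1}$ is nef over $Z$. It suffices to
consider the walls of $\sigma$ whose curves are contracted by $f$. Let
$\sigma'$ be the cone on the other side of such a wall, of index $r'\leq r$.
Let $\ell$ be the linear function equal to $1$ on the generators of
$\sigma'$. As $f$ is $K$-negative, $\ell(w)<\psi_Y(w)=1+\frac1r$. Since
$\ell(w)\in\frac1{r'}\ZZ$, we get $\ell(w)\leq1$, which is the claim.

The cone of curves of $Y_1$ over $Z$ has two extremal rays. Let $R$ be the
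one that does not lead back to $Y$, so that $K\cdot R\leq0$. If
$K\cdot R<0$, then the contraction $Y_1\to Y_2$ of $R$ is a Kawamata blowup,
by minimality of the depth. If $K\cdot R=0$ and the contraction
$Y_1\to Y_2$ is divisorial, then $\Vol(Y_2)=\Vol(Y_1)$.

Otherwise $K\cdot R=0$ and the contraction is small. The four generators in
the wall relation then span a lattice quadrilateral with no other lattice
points, so they are $v,v+g_1,v+g_2,v+g_1+g_2$ for a basis $g_1,g_2$ of the
lattice of its plane. Let $h$ be the lattice distance of this plane from the
origin. If $h>1$, there is a lattice point
$\frac1h((h-1)v+\alpha g_1+\beta g_2)$ with $0\leq\alpha,\beta\leq h-1$,
which contradicts terminality. So $R$ gives an Atiyah flop
$Y_1\dashrightarrow Y_1'$ in the smooth locus, and $Y_1'\in\cS$. The
anticanonical class is pulled back from the flopping contraction, where it
is ample over $Z$. So the other extremal ray of $Y_1'$ over $Z$ is
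$K$-negative. By minimality of the depth, it defines a Kawamata blowup
$Y_1'\to Y_2$.

In all cases $Y_2$ is simplicial and projective over $Z$, and
$\Vol(Y_2)\geq\Vol(Y)$. Its rays are those of $Y_1$ with one ray $v$
removed. Its fan differs from that of $Y$, since otherwise the last
contraction would be the star subdivision $Y_1\to Y$.

{\bf Step 3.} We show that $\Vol(Y_2)<\Vol(Y)$, which is a contradiction.

Suppose that $v=w$. Then $Y$ and $Y_2$ have the same rays. The function
$\psi_Y$ is strictly convex over each cone of $Z$, so
$\psi_Y\leq\psi_{Y_2}$, with equality only if the fans coincide. This gives
the inequality.

Suppose that $v\neq w$. Then $f$ is not small and $Z$ is not a surface,
because in those cases every ray of $Y$ must be a ray of $Y_2$. Denote by
$w_u<1$ the coefficient in $w$ of a generator $u$ of $\sigma$, and put
$w_u=0$ for the other generators. Three cases remain.

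If $Z=\PP^1$, then $v$ is the generator of $\sigma$ with nonzero image in
the fan of $Z$. Replacing it by $w$ multiplies the indices of three cones by
$w_v<1$.

If $f$ is divisorial, then $v$ is its exceptional ray, and $Y$ and $Y_2$ are
the star subdivisions of a unimodular cone of $Z$ at $v$ and $w$. With
$c=\psi_Z(v)\geq3$ and $w_v\leq1-\frac1r$ we get
$$
\Vol(Y)-\Vol(Y_2)=c-\psi_Z(w)=c-w_v(c-1)-1-\tfrac1r\geq\tfrac{c-2}r>0.
$$

If $Z$ is a point, write the relation among the four generators of $Y$ as
$\sum q_uu=0$, where $q_u$ is the index of the cone that omits $u$. The
corresponding relation for $Y_2$ is
$q_vw+\sum_{u\neq v}(w_vq_u-q_vw_u)u=0$. Adding its coefficients gives
$\Vol(Y_2)=w_v\Vol(Y)-q_v/r<\Vol(Y)$.
\end{proof}

\begin{corollary}\label{toric}
Let $X$ be a smooth projective toric threefold. Suppose that at most two of
its ray generators can be written as a sum of two ray generators in two
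different ways. Then $X$ has a tilting complex.
\end{corollary}

\begin{proof}
Take the chain of Proposition \ref{factor}. Its first member is a projective
bundle $\PP({\mathcal E})$ over a point, a line or a toric surface. The base
has a tilting bundle $T$, by \cite{HP2} in the last case. After twisting, the
direct image of $\OO(1)$ is a sum of line bundles which are as ample as we
like. The sum of the bundles $T\otimes\OO(k)$ with
$0\leq k<{\rm rk}({\mathcal E})$ is then tilting, by the projective bundle
formula and Fujita vanishing.

A toric flop replaces the cone on $u_1,u_2$ by the cone on $v_1,v_2$, where
$u_1+u_2=v_1+v_2$. A later blowup of the new curve creates the ray generator
$v_1+v_2=u_1+u_2$. All five vectors remain ray generators of $X$. So there
are at most two such blowups, and Remark \ref{cut} applies.
\end{proof}

\section{A criterion for the existence of a tilting bundle}\label{sec7}
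In this section $X$ is a smooth projective variety of any dimension $n$. The
argument is a compact counterpart of the correspondence between torsion
pairs and large silting objects in \cite{AMV}. The resolution of the
diagonal is what keeps the objects bounded and coherent.

\begin{theorem}\label{PQ}
The variety $X$ has a tilting bundle if and only if there exist vector
bundles $P$ and $Q$ with $\Ext^{>0}(P,Q)=0$ and a possibly infinite exact
sequence
$$
\cdots\to K^{-1}\to K^0\to\OO_\Delta\to0
$$
on $X\times X$ in which each $K^{-j}$ is a summand of a finite sum of copies
of $P^\vee\boxtimes Q$.
\end{theorem}

\begin{proof}
If $T$ is a tilting bundle with endomorphism algebra $A$, then
$T^\vee\boxtimes T$ is tilting on $X\times X$, and $\OO_\Delta$ corresponds
to the bimodule $A$. A projective resolution of this bimodule gives the
required sequence with $P=Q=T$.

For the converse, let $\cU$ be the class of $E\in D(X)$ with
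$\Hom^{>0}(P,E)=0$. Let $\cQ$ be the smallest class that contains the $Q[k]$
with $k\geq0$ and is closed under extensions and summands. Then
$\cQ\subseteq\cU\cap D^{\leq0}$. Call a map a \emph{ghost} if it induces zero
on $\Hom^{>0}(P,\cdot)$.

{\bf Step 1.} A composition of $2n+1$ ghosts factors through an object of
$\cQ$. Since $X\times X$ has dimension $2n$, the sheaf $\OO_\Delta$ is a
summand of the complex $K^{-2n}\to\cdots\to K^0$. So the identity is a
retract of the Fourier-Mukai functor with this kernel. That functor is an
iterated extension of $2n+1$ functors, each a retract of a sum of copies of
$\RHom(P,\cdot)\otimes Q[j]$ with $j\geq0$. Each of these sends a ghost to a
map that factors through $\cQ$.

It remains to see that this property passes to extensions. Consider two
composable maps of triangles
$$
(A\to B\to C)\longrightarrow(A'\to B'\to C')\longrightarrow
(A''\to B''\to C'').
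$$
Suppose that $C\to C'$ factors through $Y\in\cQ$ and that $A'\to A''$
factors through $Y'\in\cQ$. Then $B\to B'$ factors through the homotopy
pullback $B_1$ of $B'\to C'\leftarrow Y$. The map $B_1\to B''$ factors
through the homotopy pushout of $B_1\leftarrow A'\to Y'$. This pushout is an
extension of $Y$ by $Y'$, so it lies in $\cQ$.

{\bf Step 2.} Every $E\in D(X)$ fits into a triangle $A\to E\to B$ with
$B\in\cQ$ and $\Hom(A,\cU)=0$. Put $E_0=E$, and let $E_{k+1}$ be the cone of
$$
\bigoplus_{j>0}\Hom^j(P,E_k)\otimes P[-j]\to E_k.
$$
The maps $E_k\to E_{k+1}$ are ghosts, and every map from $E_k$ to an object
of $\cU$ extends to $E_{k+1}$. By Step 1, the map $E\to E_{2n+1}$ factors
through some $B\in\cQ$. Hence every map from $E$ to $\cU$ factors through
$b\colon E\to B$. After discarding summands of $B$, we may assume that every
endomorphism $g$ of $B$ with $gb=b$ is invertible.

We finish this step with Wakamatsu's argument. Let $A$ be the fiber of $b$,
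and take $a\colon A\to Y$ with $Y\in\cU$. Pushing out along $a$ gives a
triangle $Y\to E'\to B$, so $E'\in\cU$. The map $E\to E'$ factors through
$b$, and by the choice of $B$ the map $E'\to B$ splits. Therefore $a$
factors through $E$, hence through $B$, and $a=0$.

{\bf Step 3.} Put $P_0=P$. Step 2 gives triangles $P_k\to B_k\to P_{k+1}$
with $B_k\in\cQ$ and $\Hom^{>0}(P_{k+1},\cU)=0$. Since also
$\Hom^{>0}(P_0,\cU)=0$, the object $T=B_0\oplus\cdots\oplus B_n$ satisfies
$\Hom^{>0}(T,\cU)=0$. The class $\cU$ contains the skyscraper sheaves, and
$T\in D^{\leq0}$, so $T$ is a vector bundle. As $T\in\cU$, it has no higher
self-extensions.

The composition $P_{n+1}[-n-1]\to P_0$ of the connecting maps vanishes,
because $P[n]\in\cU$. Thus $P$ is a summand of its cone, which is built from
shifts of the $B_k$. Exchanging the two factors in Step 1 shows that
$P^\vee$ generates $D(X)$. Hence so do $P$ and $T$.
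\end{proof}

\section{Comments}\label{comments}
By Proposition \ref{factor}, only one kind of step separates Theorem
\ref{main} from the existence of tilting complexes on all smooth projective
toric threefolds. It is the blowup of a flopped curve. Such a blowup can
create live curves that map onto a dead one, and then the proof of
Proposition \ref{hearts} breaks down. Starting a new clean chain at that
point costs a unit of width, and Proposition \ref{glue} allows width at most
four. We do not know whether the chain, or the embeddings of the derived
categories, can always be chosen so that this cost stays bounded.

The complexes of Theorem \ref{main} need not be vector bundles. Theorem
\ref{PQ} offers a different route to bundles, which does not involve the
minimal model program. On a toric variety the diagonal has a resolution by
external products of line bundles \cite{HHL}, but the required vanishing of
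$\Ext^{>0}(P,Q)$ fails for it in general. A positive answer to the Question
for bundles is equivalent to finding some other resolution for which it
holds.

\begin{thebibliography}{AMV}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated
categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem[AMV]{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria,
\emph{Torsion pairs in silting theory}, arXiv:1611.08139.

\bibitem[Be]{Beilinson} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and
problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem[Bl]{Blowups} \emph{Tilting bundles on blowups along smooth
centers}, preprint, arXiv:2612.43269.

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[BH]{BH} L. Borisov, Z. Hua, \emph{On the conjecture of King for
smooth toric Deligne-Mumford stacks}, Adv. Math. 221 (2009), 277--301.

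\bibitem[Br]{Bridgeland} T. Bridgeland, \emph{Flops and derived categories},
Invent. Math. 147 (2002), 613--632.

\bibitem[CH]{CH} J. A. Chen, C. Hacon, \emph{Factoring 3-fold flips and
divisorial contractions to curves}, J. Reine Angew. Math. 657 (2011),
173--197.

\bibitem[Da]{Danilov} V. Danilov, \emph{The birational geometry of toric
3-folds}, Math. USSR-Izv. 21 (1983), 269--280.

\bibitem[Ef]{Efimov} A. Efimov, \emph{Maximal lengths of exceptional
collections of line bundles}, J. Lond. Math. Soc. 90 (2014), 350--372.

\bibitem[HHL]{HHL} A. Hanlon, J. Hicks, O. Lazarev, \emph{Resolutions of
toric subvarieties by line bundles and applications}, Forum Math. Pi 12
(2024).

\bibitem[HRS]{HRS} D. Happel, I. Reiten, S. Smal\o, \emph{Tilting in abelian
categories and quasitilted algebras}, Mem. Amer. Math. Soc. 120 (1996).

\bibitem[HP1]{HP1} L. Hille, M. Perling, \emph{A counterexample to King's
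conjecture}, Compos. Math. 142 (2006), 1507--1521.

\bibitem[HP2]{HP2} L. Hille, M. Perling, \emph{Tilting bundles on rational
surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014),
625--644.

\bibitem[Ka1]{Ka96} Y. Kawamata, \emph{Divisorial contractions to
3-dimensional terminal quotient singularities}, Higher-dimensional complex
varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem[Ka2]{Ka} Y. Kawamata, \emph{Derived categories of toric varieties},
Michigan Math. J. 54 (2006), 517--535.

\bibitem[Ki]{King} A. King, \emph{Tilting bundles on some rational
surfaces}, preprint, 1997.

\bibitem[LVY]{LVY} Q. Liu, J. Vit\'oria, D. Yang, \emph{Gluing silting
objects}, Nagoya Math. J. 216 (2014), 117--151.

\bibitem[MS]{MS} D. Morrison, G. Stevens, \emph{Terminal quotient
singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90
(1984), 15--20.

\bibitem[Or]{Orlov} D. Orlov, \emph{Projective bundles, monoidal
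transformations, and derived categories of coherent sheaves}, Russian Acad.
Sci. Izv. Math. 41 (1993), 133--141.

\bibitem[Po]{Polishchuk} A. Polishchuk, \emph{Constant families of
t-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7
(2007), 109--134.

\bibitem[PN]{PN} N. Prabhu-Naik, \emph{Tilting bundles on toric Fano
fourfolds}, arXiv:1501.05871.

\bibitem[Re]{Reid} M. Reid, \emph{Decomposition of toric morphisms},
Arithmetic and geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem[To]{Tomonaga} R. Tomonaga, \emph{Tilting bundles and modifying
modules in relative dimension one}, arXiv:2611.07987.

\bibitem[Ue]{Uehara} H. Uehara, \emph{Exceptional collections on toric Fano
threefolds and birational geometry}, Internat. J. Math. 25 (2014).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and
noncommutative rings}, Duke Math. J. 122 (2004), 423--455.

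\end{thebibliography}

\end{document}
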